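# The frozen planet orbit of helium is unique and stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two electrons on a half-line, attracted by a fixed nucleus of charge $Z$ and repelling each other by the Coulomb force. For every $Z>1$ and every negative energy there is exactly one periodic orbit with one collision per period, and it is symmetric and nondegenerate. For helium ($Z=2$) this frozen planet orbit is Lyapunov stable among collinear motions, is surrounded by invariant tori, and is linearly stable in three-dimensional space. For large $Z$ it is unstable in space. The only numerical input is a seven-point table of elementary functions.

## 1. Introduction

Put $\mu=1/Z$ and rescale time. The positions $0\le x<y$ of the electrons then satisfy

$$\ddot x=-\frac1{x^2}-\frac{\mu}{r^2},\qquad \ddot y=-\frac1{y^2}+\frac{\mu}{r^2},\qquad r=y-x. \tag{1}$$

Equivalently, $\ddot{\mathbf q}=\nabla U(\mathbf q)$ with $\mathbf q=(x,y)$ and $U=1/x+1/y-\mu/r$. The energy is $E=\frac12|\dot{\mathbf q}|^2-U$. Collisions at $x=0$ are regularised as usual: the inner electron is reflected, and $y,\dot y,E$ are continuous.

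A **frozen planet orbit** is a periodic solution with exactly one collision per period. It is **symmetric** if it is even in time about the collision. In that case both electrons are at rest half a period later.

### Previous results

Richter and Wintgen [9] found such an orbit numerically and observed that it is stable. Its stability underlies the semiclassical description of a family of long-lived states of helium [11]. The rigorous results are as follows.

- Cieliebak, Frauenfelder and Volkov [3] proved that helium has a symmetric frozen planet orbit. Zhao [12] gave a proof by shooting.
- Baranzini, Canneori and Terracini [1] proved existence for all $Z>1$, and for more general potentials, by a mountain pass argument. They treated $n$ electrons in [2].
- Uniqueness and nondegeneracy are known for a modified model in which the electrons interact through their mean positions [4, 5].
- For helium itself, the signed count of symmetric orbits is one [4].

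Frauenfelder [6] asked whether nonsymmetric frozen planet orbits exist, and the nonsymmetric count is left open in [4]. To my knowledge, none of uniqueness, nondegeneracy and linear stability has been proved for (1).

### New results

**Theorem A.** *For every $Z>1$ and $E<0$ there is exactly one frozen planet orbit of energy $E$, up to time translation. It is symmetric and depends analytically on $Z$. It is nondegenerate: its linearised return map in the energy level has trace less than $2$. There are no frozen planet orbits if $Z\le1$ or $E\ge0$.*

By scaling, there is also exactly one orbit of each period. So the constructions of [1, 3, 12] all give the same orbit.

**Theorem B.** *For $Z=2$ the frozen planet orbit is elliptic, with rotation number $0<\omega<1/12$, and its first Birkhoff invariant is nonzero. It is therefore orbitally Lyapunov stable for the regularised flow of (1). Every neighbourhood of it contains a set of positive measure filled by quasi-periodic invariant tori.*

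In particular, collinear helium started near this orbit never ionises.

In $\mathbb R^3$ the orbit has twelve Floquet multipliers. We fix the energy and the linearised angular momentum, and divide out time translation and rotations. This leaves a six-dimensional *reduced monodromy*.

**Theorem C.** *For $Z=2$ the reduced monodromy in $\mathbb R^3$ is a direct sum of three elliptic $2\times2$ blocks, so the orbit is linearly stable in space. For all sufficiently large $Z$ it has a real multiplier less than $-1$.*

I make no claim about nonlinear stability in $\mathbb R^3$, or about the value of $Z$ at which stability is lost.

Uniqueness comes from a Picone identity for the Jacobi field generated by scaling. For stability we use the inner velocity as time, in the spirit of Moser's regularisation [7], which gives an explicit periodic Hamiltonian. The idea of fixing the sign of a Birkhoff invariant by inequalities, without knowing the orbit exactly, is due to Ortega [8] for scalar Newtonian equations.

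Auxiliary letters are local to each section.

## 2. Reduction to a periodic Hamiltonian

If $\mu\ge1$ then $\ddot y>0$ away from collisions, so there is no periodic orbit. From now on $0<\mu<1$.

We have $\frac{d}{dt}(\mathbf q\cdot\dot{\mathbf q})=E+\frac12|\dot{\mathbf q}|^2$, and $x\dot x\to0$ at a collision. Hence periodic orbits have $E<0$. Using the scaling $\mathbf q\mapsto\lambda^2\mathbf q(\lambda^{-3}t)$, we fix $E=-1$.

Since $\ddot x<0$, we may use as time the angle $\vartheta$ defined below. We set

$$\dot x=-\sqrt2\tan\vartheta,\qquad c=\cos^2\vartheta,\qquad \dot y=\sqrt2\,\nu .$$

Collisions correspond to $\vartheta\equiv\pi/2 \pmod\pi$. The energy relation reads $U=1/c+\nu^2$. Put

$$w=\frac1{yU}=\frac{c}{y(1+c\nu^2)} .$$

The ratio $\xi=x/y$ satisfies $1/w=1/\xi+1-\mu/(1-\xi)$. It is therefore the increasing function

$$\xi=\Xi(w)=w\Psi(w),\qquad \Psi(w)=\frac{2}{1+\mu w+\sqrt{(1+\mu w)^2-4w(1-w)}} .$$

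Differentiating the energy relation shows that (1) becomes the Hamiltonian system of

$$K(y,\nu,\vartheta)=-\frac xc=-\frac{\Psi(w)}{1+c\nu^2},$$

namely

$$\frac{dy}{d\vartheta}=K_\nu=\frac{2\nu y\,w\,\Xi'(w)}{1+c\nu^2},\qquad 
\frac{d\nu}{d\vartheta}=-K_y=-\frac{w\Psi'(w)}{y(1+c\nu^2)}=-\frac{w^2}{c}\Psi'(w). \tag{2}$$

This system is analytic, also at collisions, and $\pi$-periodic. It is reversible under $(\nu,\vartheta)\mapsto(-\nu,-\vartheta)$. Frozen planet orbits are exactly its $\pi$-periodic solutions.

We will use the following fact three times. Suppose a periodic linear Hamiltonian system in the plane is reversible under $\mathrm{diag}(1,-1)$. If its matrix from one symmetry time to the next is $(m_{ij})$, then its matrix over the following half period is $\left(\begin{smallmatrix}m_{22}&m_{12}\\ m_{21}&m_{11}\end{smallmatrix}\right)$. Hence the monodromy has trace

$$2+4m_{12}m_{21}=4m_{11}m_{22}-2. \tag{3}$$

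## 3. Symmetry

**Proposition 1.** *Every frozen planet orbit is symmetric. If it has period $2T$ and a collision at $t=0$, then $\dot y<0<\dot x$ on $(0,T)$.*

*Proof.* Between collisions,

$$\frac{d}{dt}(y^2\dot\xi)=y\ddot x-x\ddot y=-\frac y{x^2}+\frac x{y^2}-\frac{\mu(x+y)}{r^2}<0 .$$

So $\xi$ increases strictly from $0$ and then decreases strictly to $0$. The quantity $y^2\ddot y=\mu(1-\xi)^{-2}-1$ is increasing in $\xi$, and $\ddot y$ has mean zero. Thus $\ddot y$ has exactly two zeros per period.

It follows that $\dot y$ also has exactly two zeros per period. They are the time $t_+$ of the maximum $y_+$ and the time $t_-$ of the minimum $y_-$. Since $\ddot y(t_+)\le0\le\ddot y(t_-)$,

$$\xi(t_+)\le\xi(t_-). \tag{4}$$

Suppose first that $\vartheta(t_+)\in\frac\pi2\mathbb Z$. Then reversibility and periodicity show that the orbit is symmetric and that $\nu$ vanishes exactly on $\frac\pi2\mathbb Z$. At the collision $\ddot y<0$, so $y$ is maximal there, and the proposition follows.

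Otherwise, after reversing time if necessary, $x(t_+)>0$ and $\dot x(t_+)>0$. We derive a contradiction.

Write the arcs of the orbit before and after $t_+$ as graphs $x_1(y)$ and $x_2(y)$ over $[y_-,y_+]$. Then $x_2>x_1$ just below $y_+$. Let $y_*\in[y_-,y_+)$ be the largest point at which the graphs meet. On arc $i$,

$$k_i(y):=\tfrac12\dot y^2=-\int_y^{y_+}U_y(x_i(\eta),\eta)\,d\eta .$$

Since $U_{xy}=2\mu/r^3>0$, we get $k_2(y_*)<k_1(y_*)$. In particular $y_*>y_-$.

So the orbit passes through one point at two times $t_1<t_+<t_2<t_1+2T$, and $t_-\in(t_2,t_1+2T)$. This point is not a collision, because there is only one collision per period. Conservation of energy gives $|\dot x(t_2)|>|\dot x(t_1)|$.

On one of the intervals $(t_1,t_2)$ and $(t_2,t_1+2T)$ we have $\xi>\xi(t_1)$, and on the other $\xi<\xi(t_1)$. By (4), the larger values occur on $(t_2,t_1+2T)$. This interval therefore contains no collision. On it $x$ is strictly concave with equal end values, so $\dot x(t_2)>0$. Consequently

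$$x_2'(y_*)=-\frac{\dot x(t_2)}{\sqrt{2k_2(y_*)}}<-\frac{|\dot x(t_1)|}{\sqrt{2k_1(y_*)}}\le x_1'(y_*).$$

This contradicts $x_2>x_1$ on $(y_*,y_+)$. ∎

## 4. Nondegeneracy and uniqueness

Fix an orbit as in Proposition 1. Let $(m_{ij})$ be the derivative along it of the flow of (2) from $\vartheta=-\pi/2$ to $\vartheta=0$, that is, from $t=0$ to $t=T$.

**Proposition 2.** *We have $m_{21}<0<m_{12}$.*

*Proof.* By Levi-Civita's regularisation, a solution with a collision at $t=0$ is analytic in $t^{1/3}$ and in the parameters $E,y(0),\dot y(0)$. With $k=(9/2)^{1/3}$,

$$x=kt^{2/3}+\frac{k^2}{5}\Big(E+\frac{1-\mu}{y(0)}-\frac{\dot y(0)^2}2\Big)t^{4/3}+O(t^2),\qquad y=y(0)+\dot y(0)t+O(t^2).$$

These expansions may be differentiated. The Jacobi fields $\mathbf V=\partial\mathbf q/\partial E$ and $\mathbf J=\partial\mathbf q/\partial y(0)$ satisfy

$$\mathbf V=\big(\tfrac{k^2}5t^{4/3}+O(t^2),\,O(t^2)\big),\qquad \mathbf J=\big(O(t^{4/3}),\,1+O(t^2)\big). \tag{5}$$

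Let $\Lambda$ be their span. As $t\to0$, every field in $\Lambda$ is bounded and its derivative tends to zero. The scaling symmetry gives the field

$$\mathbf S=2\mathbf q-3t\dot{\mathbf q}=2\mathbf V+2y(0)\mathbf J\in\Lambda,\qquad \dot{\mathbf S}(T)=-3T\ddot{\mathbf q}(T).$$

*Step 1: the scaling field is positive.* For a field $\mathbf u=(u_1,u_2)$ put $\sigma=u_1+u_2$ and $\rho=u_2-u_1$. With $s=x+y$, the components of $\mathbf S$ are

$$\sigma_0=2s-3t\dot s,\qquad \rho_0=2r-3t\dot r .$$

Since $\dot r\le0$, we have $\rho_0>0$ on $[0,T]$. Since $\dot x\dot y\le0$,

$$\tfrac12\dot s^2\le\tfrac12|\dot{\mathbf q}|^2<\frac1x+\frac1y<s\Big(\frac1{x^2}+\frac1{y^2}\Big)=-s\ddot s .$$

So $s^{3/2}$ is concave. Hence $s^{3/2}-t\frac d{dt}s^{3/2}\ge s(0)^{3/2}$, which gives $\sigma_0>0$.

*Step 2: a Picone identity.* In the variables $(\sigma,\rho)$ the Jacobi equation has a symmetric matrix with off-diagonal entry $-\kappa$, where $\kappa=x^{-3}-y^{-3}>0$. For $\mathbf u\in\Lambda$ put $g=\sigma/\sigma_0$ and $h=\rho/\rho_0$. Then

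$$\frac d{dt}(\sigma_0^2\dot g)=\kappa\sigma_0\rho_0(g-h)=-\frac d{dt}(\rho_0^2\dot h).$$

So $N=\sigma_0^2g\dot g+\rho_0^2h\dot h$ satisfies $N(0+)=0$ and

$$\dot N=\sigma_0^2\dot g^2+\rho_0^2\dot h^2+\kappa\sigma_0\rho_0(g-h)^2 .$$

Thus $N>0$ on $(0,T]$ unless $\mathbf u$ is a multiple of $\mathbf S$. In particular, no nonzero field in $\Lambda$ vanishes at a point of $(0,T]$.

By (5), the matrix $M=(\mathbf V,\mathbf J)$ therefore has positive determinant on $(0,T]$. The matrix $R=\dot MM^{-1}$ is symmetric, because the Wronskian of $\mathbf V$ and $\mathbf J$ vanishes.

*Step 3: $R(T)$ is indefinite.* Choose $\mathbf u\in\Lambda$ with $\mathbf u(T)=(1,1)$. Then $\rho(T)=0$, so $\mathbf u$ is not a multiple of $\mathbf S$, and $N(T)>0$. Since $\dot\sigma_0(T)=-3T\ddot s(T)>0$, at $t=T$ we obtain

$$2\,\mathbf u\cdot R\mathbf u=\sigma\dot\sigma>\sigma^2\dot\sigma_0/\sigma_0>0 .$$

For a negative direction, the Riccati equation $\dot R=\nabla^2U-R^2$ gives

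$$\dot R_{22}\le\frac2{y^3}-\frac{2\mu}{r^3}<\frac2y\Big(\frac1{y^2}-\frac\mu{r^2}\Big)=-\frac{2\ddot y}{y}.$$

By (5), $R_{22}=O(t)$. Integrating by parts, $R_{22}(T)<-2\int_0^T\dot y^2/y^2\,dt<0$.

Hence $\det R(T)<0$, and so $\det\dot M(T)<0$. Taking into account the change in the arrival time at $\dot x=0$, we find

$$\sqrt2\,m_{21}=\Big(\dot J_2-\frac{\ddot y}{\ddot x}\dot J_1\Big)(T)=\frac{\det(\dot{\mathbf S},\dot{\mathbf J})(T)}{-3T\ddot x(T)}=\frac{2\det\dot M(T)}{3T|\ddot x(T)|}<0 .$$

*Step 4: the sign of $m_{12}$.* Let $\mathbf u=\partial\mathbf q/\partial\dot y(0)$, so that $m_{12}=\sqrt2\,u_2(T)$. Put

$$p=\dot y\dot u_2-\ddot yu_2,\qquad \phi=u_1/\dot x-u_2/\dot y .$$

Since the energy is fixed, $\dot x\dot u_1-\ddot xu_1=-p$. Hence

$$\dot p=U_{xy}\,\dot x\dot y\,\phi,\qquad \dot\phi=-(\dot x^{-2}+\dot y^{-2})\,p .$$

Here $U_{xy}\dot x\dot y<0$, $p(0+)=0$ and $\phi(0+)=-1/\ddot y(0)>0$. So $\phi$ stays positive and $p$ decreases strictly. Thus $p(T)=-\ddot y(T)u_2(T)<0$. Since $\ddot y(T)\ge0$, we get $u_2(T)>0$. ∎

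*Proof of Theorem A.* For $y_0>0$, start (2) at $(y,\nu,\vartheta)=(y_0,0,0)$, where both electrons are at rest. The concave function $x$ reaches zero in finite time. The convex function $r$ stays at least as large as its initial value, so $\ddot y$ is bounded. The solution therefore reaches $\vartheta=\pi/2$, and

$$f(y_0)=\nu(\pi/2)$$

is analytic on $(0,\infty)$.

By Proposition 1 and reversibility, the zeros of $f$ correspond bijectively to frozen planet orbits. At each zero, $f'=m_{21}<0$. So there is at most one zero. There is at least one by [1, Theorem 1.1], which gives a symmetric frozen planet orbit of (1) for every $\mu\in(0,1)$.

Analytic dependence on $Z$ follows from the implicit function theorem. The bound on the trace follows from (3) and Proposition 2. ∎

## 5. Estimates for helium

In Sections 5 and 6, $\mu=\frac12$. Define the following functions of $w$:

$$\psi_k=\frac{\Psi^{(k)}}{k!},\qquad a_k=\frac{w^{k-1}\psi_k}{\Xi'},\qquad d_k=\frac{w^k\,\Xi^{(k+1)}}{k!\,\Xi'} .$$

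**Lemma 3.** *For $0\le w\le0.36$ the following hold.*

(a) *$\psi_1$ is decreasing, $-2.7\le\psi_4\le8$, and $-w\psi_1\le1.25\,(w-0.269)_+$.*

(b) *$0.959\le\Xi'\le1.126$, $\ \Xi''\ge-1.84$, $\ -0.7\le d_1\le0.11$, and $d_2\le0$.*

(c) *For $k=0,\dots,4$, $|w^k\psi_k|$ is at most $1.09,\ 0.113,\ 0.219,\ 0.055,\ 0.135$ respectively.*

(d) *$|a_1|\le0.53$, $\ 0\le-a_2\le0.634$, $\ |a_3|\le0.16$, and $a_4\ge-0.017$.*

(e) *$0.34\le\frac34a_1-a_2\le0.44$.*

*Proof.* Put $\zeta=\frac32-\frac{17}4w$ and $\Delta=\frac4{17}(2+\zeta^2)$. Then $Y=1/\Psi=\frac12(1+\frac w2+\sqrt\Delta)$. Differentiation gives

$$\frac{Y(w+h)}{Y(w)}=1+\eta_1h+\eta_2(h^2+g_3h^3+g_4h^4)+O(h^5),$$

where

$$\eta_1=\Psi\cdot\Big(\frac14-\frac\zeta{2\sqrt\Delta}\Big),\qquad \eta_2=\frac{\Psi}{2\Delta^{3/2}},\qquad g_3=\frac\zeta\Delta,\qquad g_4=\frac{2\zeta^2-1}{2\Delta^2}.$$

Inverting the series,

$$\psi_1=-\Psi\eta_1,\qquad \psi_2=\Psi\cdot(\eta_1^2-\eta_2),\qquad \psi_3=\Psi\cdot(2\eta_1\eta_2-\eta_2g_3-\eta_1^3),$$

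$$\psi_4=\Psi\cdot(\eta_2b+\eta_1^4),\qquad b=\eta_2-g_4+2\eta_1g_3-3\eta_1^2 .$$

The following values are correct to within $10^{-4}$.

| $w$ | 0 | 0.06 | 0.12 | 0.18 | 0.24 | 0.30 | 0.36 |
|---|---|---|---|---|---|---|---|
| $\eta_1$ | −0.5 | −0.4435 | −0.3596 | −0.2419 | −0.0882 | 0.0955 | 0.2914 |
| $\eta_2$ | 0.5 | 0.6738 | 0.8976 | 1.1615 | 1.4261 | 1.6175 | 1.6588 |
| $g_3$ | 1.5 | 1.4905 | 1.4119 | 1.2297 | 0.9146 | 0.4663 | −0.0637 |
| $g_4$ | 1.75 | 1.5049 | 0.9764 | 0.1126 | −0.9789 | −1.9303 | −2.2517 |
| $\psi_0$ | 1 | 1.0288 | 1.0541 | 1.0735 | 1.0843 | 1.0842 | 1.0717 |
| $\psi_1$ | 0.5 | 0.4563 | 0.3790 | 0.2597 | 0.0956 | −0.1035 | −0.3123 |
| $\psi_2$ | −0.25 | −0.4909 | −0.8099 | −1.1841 | −1.5380 | −1.7439 | −1.6868 |
| $\psi_3$ | −1.125 | −1.5585 | −1.9673 | −2.1214 | −1.6863 | −0.4839 | 1.1227 |

*Behaviour between the nodes.* We have $\frac8{17}\le\Delta\le1$. The function $Y$ is convex, with $0.84\le Y\le1$ and $|Y'|\le\frac12$. So $\eta_1^2<\frac12\le\eta_2$. Hence $\Psi$ is concave, and $\eta_1$ is increasing because $\eta_1'=2\eta_2-\eta_1^2$. The tangents at $0.24$ and $0.30$ give $1\le\Psi\le1.09$.

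The function $g_3$ is at most $1.503$ and decreases for $w\ge0.03$. The function $g_4$ increases with $\zeta^2$ on our range and exceeds $-2.26$. Since $(\ln\eta_2)'=3g_3-\eta_1$, the function $\eta_2$ increases on $[0,0.3]$. On $[0.3,0.36]$ its formula gives $1.59\le\eta_2\le1.69$.

*Higher derivatives.* On the six subintervals, these facts bound $b$ from below by

$$-3.51,\quad -2.75,\quad -1.49,\quad 0.27,\quad 2.2,\quad 3.2 .$$

They also give $b\le4.23$ throughout. Hence $-2.7\le\psi_4\le8$, and $\psi_4>0$ for $w\ge0.18$.

On $[0,0.18]$ the formula for $\psi_3$ shows that $\psi_3<0$, and $\psi_3'=4\psi_4$ gives $\psi_3\ge-2.62$. On $[0.18,0.36]$, $\psi_3$ is increasing. The table now yields

$$\psi_3\le1.13,\qquad w|\psi_3|\le0.51,\qquad w^2|\psi_3|\le0.152 .$$

Also $\psi_2\ge-\Psi\eta_2\ge-1.85$. On $[0,0.3]$ we have $\psi_3<0$, and on $[0.3,0.36]$ convexity gives $\psi_2\le-1.68$. So $\psi_2+jw\psi_3<0$ for $0\le j\le3$. It follows that $w\psi_2$ is decreasing, and that $w\psi_1$ and $\Xi'=\psi_0+w\psi_1$ are concave.

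*Parts (a)–(d).* These now follow from the table. For the last inequality in (a), use the convexity of $-w\psi_1$ and the fact that $\psi_1$ vanishes where $\xi=1-1/\sqrt2$, that is, at $w=1/(3+1/\sqrt2)>0.269$.

In (b), the maximum of $\Xi'$ lies in $[0.18,0.24]$ and is bounded using the tangent at $0.18$. To bound $d_1$ from above, evaluate the decreasing function $\Xi''=2(\psi_1+w\psi_2)$ at the left end of each subinterval.

*Part (e).* Put $\chi=\frac34\psi_1-w\psi_2$. Then

$$\chi''=-\tfrac32\psi_3-12w\psi_4\in[-37,\,9.8],\qquad \Xi'''=6(\psi_2+w\psi_3)\in[-14.2,\,0].$$

At the nodes, $\chi-0.34\,\Xi'>0.007$ and $0.44\,\Xi'-\chi>0.017$. The second derivatives of these two functions are at most $15$ and $37$. So they lie below their linear interpolants by at most $15(0.06)^2/8<0.007$ and $37(0.06)^2/8<0.017$ respectively. Both are therefore positive. ∎

**Lemma 4.** *Let $y_0=\min y$ on the helium orbit of energy $-1$, and put $v=\sqrt y\,\nu$. Along this orbit,*

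$$y_0>25/9,\qquad w\le0.36\,c,\qquad \ln(y/y_0)\le0.009,\qquad |v|\le0.024 .$$

*Proof.* Consider any solution of (2) starting at $(y_0,0,0)$ with $y_0\ge25/9$. Let $[0,\vartheta_1]\subset[0,\pi/2]$ be an interval on which $\nu\ge0$. There $y\ge y_0$, so $w\le0.36c$. By Lemma 3(a),

$$\nu\le\frac{1.25}{y_0}\int_0^{\pi/2}(0.36c-0.269)_+\,d\vartheta\le\frac{1.25\cdot0.0314}{y_0}\le0.01413 .$$

Put $m(\vartheta)=\frac4\pi\int_0^\vartheta c$, so that $m(\pi/2)=1$. Then (2) and $\Xi'\le1.126$ give $\ln(y/y_0)\le0.009\,m$. Hence $v\le0.024$.

It remains to show that $f(25/9)>0$. The unique zero of $f$ has negative slope, so it then exceeds $25/9$. The bounds above then apply to the periodic orbit by Proposition 1.

Take $y_0=25/9$. Since $\psi_1(0.36)<0$, the function $\nu$ is initially positive. Suppose it has a first zero $\vartheta_1\in(0,\pi/2]$. On $[0,\vartheta_1]$,

$$0.36c\,(1-0.009m-0.0002)\le w\le0.36c .$$

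Since $(w^2\psi_1)'=w\Xi''\ge-1.84w$, equation (2) gives

$$-\frac{d\nu}{d\vartheta}\le0.36^2\,c\,\Gamma,\qquad \Gamma=\psi_1(0.36c)+0.017m+0.0004 .$$

Thus $\int_0^{\vartheta_1}\Gamma\,dm\ge0$. As $\Gamma$ is increasing in $\vartheta$, it follows that $\int_0^{\pi/2}\Gamma\,dm\ge0$.

We now bound this integral from above. The first three moments of $c$ under $dm$ are $\frac34,\frac58,\frac{35}{64}$. So every quadratic polynomial $p$ satisfies $\int p(c)\,dm=\frac12\big(p(\frac12)+p(1)\big)$, and $\int(1-c)(c-\frac12)^2dm=\frac1{64}$.

Let $p$ interpolate $\psi_1(0.36c)$ doubly at $c=\frac12$ and simply at $c=1$. The interpolation remainder and $\psi_4\ge-2.7$ give

$$\psi_1(0.36c)-p(c)\le4\cdot2.7\cdot0.36^3\,(1-c)(c-\tfrac12)^2 .$$

Therefore $\int_0^{\pi/2}\Gamma\,dm\le-0.0262+0.0079+0.0089<0$, a contradiction. ∎

## 6. Lyapunov stability

Throughout this section $y,\nu,v,w$ refer to the periodic orbit.

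### 6.1 Expansion about the orbit

Write a nearby point as

$$\tilde y=\frac y{1+q},\qquad \tilde\nu=y^{-1/2}(1+q)^2(v-n).$$

The canonical coordinates $(1/\tilde y,\,-\tilde y^2\tilde\nu)$ then differ from their values on the orbit by $(q/y,\ y^{3/2}n)$. Put $e=(1+q)^4(n-v)^2-v^2$. Then $K=\frac{w\Xi'}{1+c\nu^2}F$, where

$$F=-\frac1{w\Xi'(w)\,(1+we)}\,\Psi\Big(w\frac{1+q}{1+we}\Big)=\sum_{i,j}F_{ij}\,q^ie^j .$$

The coefficients are

$$F_{ij}=(-1)^{j+1}\frac{w^{j-1}}{\Xi'}\binom{i+j}j\sum_{l=0}^j\binom jl w^{i+l}\psi_{i+l},$$

as one checks on monomials using Vandermonde's identity. In particular,

$$F_{i0}=-a_i,\qquad F_{i1}=d_i,\qquad k:=F_{02}=-w(1+d_1/2)\in[-0.38,\,0].$$

Lemma 3(b) and (c) give $|F_{ij}|\le1.1$ whenever $j\ge1$ and $i+j\le4$.

Let $F_d=\sum_{i+l=d}f_{il}\,q^in^l$ be the part of $F$ of degree $d$ in $(q,n)$. The deviation from the orbit is governed by the terms with $d\ge2$. The quadratic part is $F_2=Aq^2+2Bqn+Cn^2$, with

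$$A=-a_2+v^2(6+4d_1+16kv^2),\qquad B=-v(4+d_1+8kv^2),\qquad C=1+4kv^2 .$$

The cubic and quartic coefficients are as follows.

| | terms of order at most two in $v$ | bound on the full coefficient |
|---|---|---|
| $f_{30}$ | $-a_3+v^2(4+6d_1+4d_2)$ | $\lvert f_{30}\rvert\le0.17$ |
| $f_{21}$ | $-2v(6+4d_1+d_2)$ | $\lvert f_{21}\rvert\le0.32$ |
| $f_{12}$ | $4+d_1+v^2(40k+4F_{12})$ | $\lvert f_{12}-4-d_1\rvert\le0.02$ |
| $f_{03}$ | $-4kv$ | $\lvert f_{03}\rvert\le0.05$ |
| $f_{40}$ | $-a_4+v^2(1+4d_1+6d_2+4d_3)$ | $f_{40}\le0.026$ |
| $f_{31}$ | $-2v(4+6d_1+4d_2+d_3)$ | $\lvert f_{31}\rvert\le0.29$ |
| $f_{22}$ | $6+4d_1+d_2+v^2(156k+40F_{12}+4F_{22})$ | $f_{22}\le6.04+4d_1$ |
| $f_{13}$ | $-v(32k+4F_{12})$ | $\lvert f_{13}\rvert\le0.41$ |
| $f_{04}$ | $k+12F_{03}v^2$ | $f_{04}\le0.02$ |

The bounds use Lemmas 3 and 4, with an allowance of $0.005$ for the omitted terms. Those terms are majorised by the corresponding terms of

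$$\frac{1.1}{1-q}\sum_{j\ge1}\big((1+q)^4(n+|v|)^2-v^2\big)^j .$$

The largest omitted part is that of $q^3n$, namely $1.1(312|v|^3+768|v|^5+512|v|^7)<0.005$.

### 6.2 The linearised equation

Introduce the time

$$d\tau=\frac{2w\Xi'}{\sqrt y\,(1+c\nu^2)}\,d\vartheta,\qquad\tau(0)=0 .$$

Then $(\ln y)_\tau=v$ and $\nu_\tau=-a_1/(2\sqrt y)$. The half period satisfies

$$\tau_*\le2\cdot0.36\cdot1.126\cdot0.6\cdot\frac\pi4<0.383 .$$

The linearised equations are

$$q_\tau=(B+v)q+Cn,\qquad n_\tau=-Aq-(B+\tfrac32v)n. \tag{6}$$

With $D=2B+\frac52v$, Lemmas 3 and 4 give

$$0\le A\le0.64,\qquad 0.999\le C\le1,\qquad |B+v|\le0.075,\qquad |D|\le0.14 .$$

Let $\langle\cdot\rangle$ denote the mean over $[0,\tau_*]$. Since $\nu$ vanishes at both ends, $\langle a_1\sqrt{y_0/y}\rangle=0$. So $|\langle a_1\rangle|\le0.53\cdot0.0045$, and Lemma 3(e) yields

$$0.338\le\langle A\rangle\le0.446. \tag{7}$$

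**Lemma 5.** *The orbit is elliptic. The system*

$$\alpha_\tau=C(\beta^2-\alpha^2)-A-D\alpha,\qquad \beta_\tau=-(D+2C\alpha)\beta \tag{8}$$

*has a $2\tau_*$-periodic solution with $\alpha$ odd and $\beta$ even, such that*

$$|\alpha|\le0.076,\qquad 0.53\le\beta\le0.73,\qquad \omega:=\frac1\pi\int_0^{\tau_*}C\beta\,d\tau<\frac1{12}.$$

*Proof.* Let $(q_1,n_1)$ and $(q_2,n_2)$ solve (6) with initial values $(1,0)$ and $(0,1)$. Solutions turn with angular speed at most $1+|D|/2$, and $1.07\,\tau_*<\pi/2$. So $q_1>0$ and $n_2>0$ on $[0,\tau_*]$. Then (6) gives $n_1(\tau_*)<0<q_2(\tau_*)$. By (3), the orbit is elliptic.

Let $\beta_0=\sqrt{-q_1n_1/(q_2n_2)}$, evaluated at $\tau_*$, and define

$$\alpha-i\beta=\frac{n_1-i\beta_0n_2}{q_1-i\beta_0q_2}.$$

This solves (8), with $\beta>0$ and $\alpha(0)=\alpha(\tau_*)=0$. Since $A,C$ are even and $D$ is odd, reflection extends it to a periodic solution.

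Put $M=\max|\alpha|$. Where $|\alpha|\le0.3$ we have $\alpha_\tau\ge-0.772$, and $0.772\,\tau_*<0.3$. Since $\alpha$ vanishes at both ends, $M\le0.3$. From (8),

$$\langle C\beta^2\rangle=\langle A+D\alpha+C\alpha^2\rangle,\qquad |(\ln\beta^2)_\tau|\le0.28+4M. \tag{9}$$

Hence the oscillation of $\alpha_\tau$ on $[0,\tau_*]$ is at most

$$\Omega(M)=0.64+0.28M+M^2+(0.446+0.14M+M^2)\big(1.002\exp(0.108+1.532M)-1\big).$$

Using the boundary values again, $M\le0.383\,\Omega(M)/4$. The right side is convex and increasing in $M$. It is below $0.076$ at $M=0.08$ and below $0.13$ at $M=0.3$. This excludes $M\in[0.08,0.3]$, and so $M\le0.076$.

Now (7) and (9) give $0.327\le\langle C\beta^2\rangle\le0.463$ and $\tau_*|(\ln\beta^2)_\tau|\le L:=0.224$. Therefore

$$0.327\,\frac L{\exp(L)-1}\le\beta^2\le0.464\,\frac L{1-\exp(-L)},$$

which gives the bounds on $\beta$. Finally, $\omega\le0.383\sqrt{0.463}/\pi<1/12$ by the Cauchy–Schwarz inequality. ∎

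### 6.3 The Birkhoff invariant

Define $\rho$ by $(\ln\rho)_\tau=B+v+C\alpha$ and $\min\rho=1$. It is even and periodic. Put $\lambda=\rho/C$ and $\kappa=\alpha/\beta$. By Lemma 5,

$$1\le\lambda\le1.062,\qquad |\kappa|\le0.145 .$$

Make the periodic change of variables

$$q=\rho Q,\qquad n=\rho\beta(P+\kappa Q),\qquad d\phi=C\beta\,d\tau .$$

By (8), system (6) becomes $Q_\phi=P$, $P_\phi=-Q$. The symplectic form becomes $\sqrt y\,\rho^2\beta\,dQ\wedge dP$, and its coefficient is constant. So the Hamiltonian in the time $\phi$ is

$$\tfrac12(Q^2+P^2)+H_3+H_4+\cdots,\qquad H_d=\frac{\rho^{d-2}}{2C}\sum_{i+l=d}f_{il}\,\beta^{l-2}Q^i(P+\kappa Q)^l .$$

Its coefficients are continuous and have period $2\pi\omega$. The time change does not affect the return map, which is analytic by Section 2.

Write $H_3=\sum h_{il}Q^iP^l$. The table in Section 6.1 gives

$$|h_{30}|\le0.42,\qquad |h_{21}|\le0.96,\qquad |h_{03}|\le0.02,\qquad \big|h_{12}-\tfrac\lambda2(4+d_1)\big|\le0.02\lambda. \tag{10}$$

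In particular $|h_{12}-1.92|\le0.29$.

With $z=(Q+iP)/\sqrt2$ we have $H_3=\mathsf a z^3+\mathsf bz^2\bar z+\text{c.c.}$, where

$$\sqrt8\,\mathsf a=h_{30}-h_{12}-i(h_{21}-h_{03}),\qquad \sqrt8\,\mathsf b=3h_{30}+h_{12}-i(h_{21}+3h_{03}).$$

Let $\gamma$ be the coefficient of $|z|^4$ in $H_4$. Let $[\,\cdot\,]$ denote the mean in $\phi$, and let $\mathsf a_j,\mathsf b_j$ be the Fourier coefficients with respect to $\exp(ij\phi/\omega)$.

Since $0<\omega<1/12$, there is no resonance of order at most four. A Fourier term $g$ of $\mathsf az^3$ or $\mathsf bz^2\bar z$ evolves under the linear flow as $\exp(-i\delta\phi)$, with $\delta=3-j/\omega$ or $\delta=1-j/\omega$ respectively. Removing $g+\bar g$ by a Birkhoff transformation produces the quartic term $-(|g_z|^2-|g_{\bar z}|^2)/\delta$. Cross terms average to zero. So the normal form is $|z|^2+\mathcal T|z|^4+O(|z|^5)$, with

$$\mathcal T=[\gamma]-\sum_{j\in\mathbb Z}\Big(\frac{9|\mathsf a_j|^2}{3-j/\omega}+\frac{3|\mathsf b_j|^2}{1-j/\omega}\Big). \tag{11}$$

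**Proposition 6.** *We have $\mathcal T<0$.*

*Proof.* We bound the contributions to (11) in turn. Those with $j<0$ are nonpositive.

*The contribution of $j=0$.* Keeping only real parts, this is at most

$$-\tfrac38\Big(([h_{30}]-[h_{12}])^2+(3[h_{30}]+[h_{12}])^2\Big)\le-\tfrac35[h_{12}]^2 .$$

*The contributions of $j\ge1$.* Here $j/\omega>12$, so their sum is at most $\sum_{j\ne0}\big(|\mathsf a_j|^2+\frac3{11}|\mathsf b_j|^2\big)$. Subtracting the constant $1.92$ from $h_{12}$ does not change these Fourier coefficients. By Parseval's identity and (10), the sum is at most

$$\frac{0.71^2+0.98^2}8+\frac3{11}\cdot\frac{1.55^2+1.02^2}8<0.31 .$$

*The quartic term.* For $l=0,\dots,4$, the coefficient of $|z|^4$ in $Q^{4-l}(P+\kappa Q)^l$ is respectively

$$\tfrac32,\qquad \tfrac32\kappa,\qquad \tfrac12+\tfrac32\kappa^2,\qquad \tfrac32\kappa(1+\kappa^2),\qquad \tfrac32(1+\kappa^2)^2 .$$

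Using the table and $\rho^2/C\le\lambda^2$, we get

$$\gamma\le\frac{\lambda^2}2\big(0.14+0.12+(3.23+2d_1)+0.07+0.02\big)=\lambda^2(1.79+d_1).$$

By (10), $\lambda(3.96+d_1)\le2h_{12}$. Since $h_{12}\le2.21$ and $1\le\lambda\le1.062$, it follows that

$$\gamma\le2\lambda h_{12}-2.17\lambda^2\le2h_{12}-2.16 .$$

Adding the three bounds,

$$\mathcal T\le2[h_{12}]-\tfrac35[h_{12}]^2-2.16+0.31\le\tfrac53-1.85<0. \qquad ∎$$

*Proof of Theorem B.* We use Moser's theorem [10, §§32–34]. It concerns an analytic area-preserving map with an elliptic fixed point that has no resonance of order at most four and a nonzero first Birkhoff invariant. Such a fixed point is Lyapunov stable. Moreover, each of its neighbourhoods contains a set of positive measure made of invariant circles that surround it and carry quasi-periodic motion.

By Lemma 5 and Proposition 6, this applies to the return map of (2). Nearby energy levels are carried to $E=-1$ by scalings close to the identity. So the conclusions hold in the whole regularised phase space of (1). ∎

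## 7. Stability in space

In $\mathbb R^3$ the equations are

$$\ddot X_1=-\frac{X_1}{|X_1|^3}+\mu\frac{X_1-X_2}{|X_1-X_2|^3},\qquad \ddot X_2=-\frac{X_2}{|X_2|^3}-\mu\frac{X_1-X_2}{|X_1-X_2|^3},$$

with the usual Kustaanheimo–Stiefel regularisation at $X_1=0$. The linearisation along the frozen planet orbit splits into the collinear block and two identical transverse blocks.

Put the rest point at $t=0$ and the collisions at $t=\pm T$. Write the displacements in one transverse direction as $x\phi_1$ and $y\phi_2$. The angular momenta $\ell_1=x^2\dot\phi_1$ and $\ell_2=y^2\dot\phi_2$ satisfy

$$\dot\ell_1=-\dot\ell_2=G\,(\phi_1-\phi_2),\qquad G=\mu xy/r^3 .$$

The reduction sets $\ell=\ell_1=-\ell_2$ and keeps only the relative angle $\theta=\phi_1-\phi_2$. Let $u=-(\dot x+\dot y)$. Then $\dot u=x^{-2}+y^{-2}$, so

$$\dot\theta=\dot u\,\ell,\qquad \dot\ell=G\theta .$$

The variable $\varphi=\theta-u\ell$ removes the singularity:

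$$\dot\varphi=-uG\,(\varphi+u\ell),\qquad \dot\ell=G\,(\varphi+u\ell). \tag{12}$$

This system is trace-free and reversible, and its coefficients are bounded.

The angular momentum and the Runge–Lenz vector of the inner electron extend smoothly across regularised collisions, as do $X_2$ and $\dot X_2$. The transverse linearisation of that Runge–Lenz vector is $-(\phi_1+\dot x\ell_1)$. Hence $\ell$ and

$$\varphi=(\phi_1+\dot x\ell)-\phi_2+\dot y\ell$$

are continuous at collisions. The reduced transverse monodromy is therefore that of (12) over $[-T,T]$.

*Proof of Theorem C for $Z=2$.* A nonzero solution of (12) turns with angular velocity

$$G\,\frac{(\varphi+u\ell)^2}{\varphi^2+\ell^2}\in\big[0,\ G(1+u^2)\big],$$

and this velocity does not vanish identically.

The functions $u$, $-\dot x$ and $\dot y$ all have the sign of $t$. So $u^2\le\dot x^2=2(1-c)/c$. Also $dt\le\sqrt2\,x^2\,d\vartheta/c$. By Lemmas 3 and 4,

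$$\frac xr=\frac\xi{1-\xi}\le1.8w\le\frac{1.8c}y .$$

Hence $G\,dt\le0.54\,c^2d\vartheta$, and

$$\int_{-T}^TG(1+u^2)\,dt\le0.54\int_{-\pi/2}^{\pi/2}(2c-c^2)\,d\vartheta=0.54\cdot\frac{5\pi}8<\pi .$$

Over one period, every nonzero vector thus turns through an angle strictly between $0$ and $\pi$. The monodromy has determinant one and no real eigenvector, so it is elliptic. The collinear block is elliptic by Lemma 5. ∎

*Proof of Theorem C for large $Z$.* Let $(m_{ij})$ now be the matrix of (12) over $[0,T]$. The system for $(\theta,\ell)$ has positive coefficients, so $m_{22}\ge1$. By (3), it suffices to prove that $m_{11}<0$.

Take the solution with $\theta(0)=1$ and $\ell(0)=0$. It has $\theta\ge1$ and $\ell$ increasing. So for $0<\varepsilon\le t<T$,

$$\theta(t)\ge\big(u(t)-u(\varepsilon)\big)\int_0^\varepsilon G .$$

Consequently

$$1-m_{11}=\int_0^TuG\theta\,dt\ge\int_0^\varepsilon G\,dt\cdot\int_\varepsilon^TG\,u\,\big(u-u(\varepsilon)\big)\,dt. \tag{13}$$

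Scaling does not change the multipliers, so we normalise $x(0)=1$ and put $\delta=r(0)$. From $\ddot y(0)\ge0$ we get $\delta\le\sqrt\mu/(1-\sqrt\mu)$. Choose $\varepsilon=(\delta^3/\mu)^{1/2}$. Then $\delta,\varepsilon\to0$ as $\mu\to0$.

The function $R(t)=r(\varepsilon t)/\delta$ satisfies

$$R''=\frac2{R^2}+\varepsilon^2R\,\frac{x+y}{x^2y^2},\qquad R(0)=1,\quad R'(0)=0 .$$

Let $R_0$ solve $R_0''=2/R_0^2$ with the same initial values, so that $1\le R_0\le1+2t$. By continuous dependence, $T/\varepsilon\to\infty$, and uniformly on bounded intervals

$$x(\varepsilon t),\,y(\varepsilon t)\to1,\qquad \varepsilon^{-1}u(\varepsilon t)\to2t,\qquad \varepsilon^2G(\varepsilon t)\to R_0^{-3}.$$

By Fatou's lemma, the lower limit of the right side of (13) is at least

$$\int_0^1\frac{dt}{(1+2t)^3}\cdot\int_1^\infty\frac{4t(t-1)}{(1+2t)^3}\,dt=\infty .$$

So $m_{11}<0$ for small $\mu$, and the transverse monodromy has trace less than $-2$. ∎
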